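# Single-Crossing Differences in Convex Environments: A Short Proof

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kartik, Lee, and Rappoport (2024) show that, in a convex environment, a utility function has single-crossing differences exactly when its differences are generated by two single-crossing functions that are ratio ordered. This note gives a short proof of the full theorem, including partially ordered types and the strict version. The main point is that ratio ordering is a sign condition on the coefficients of an interpolation identity for three types. That identity replaces the original geometric case analysis, and the strict characterization is deduced from the weak one. Only elementary linear algebra is used.

**Keywords:** single crossing, ratio ordering, choice among lotteries, Cramer's rule

## 1. Introduction

### 1.1. Overview

Much of comparative statics rests on the assumption that an agent's ranking of two options switches at most once as her type rises (Milgrom and Shannon, 1994). Kartik, Lee, and Rappoport (2024), hereafter KLR, determine which utility functions $u(a,\theta)$ have this property of *single-crossing differences* (SCD) when the options can be mixed, as lotteries can. Their answer is

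$$u(a,\theta)=g_1(a)f_1(\theta)+g_2(a)f_2(\theta)+h(\theta), \tag{1}$$

where $f_1$ and $f_2$ are single crossing and *ratio ordered*. This note simplifies the proof without adding any assumption.

**Motivation.** When $f_2>0$, ratio ordering says that $f_1/f_2$ is monotonic, and dividing by $f_2$ shows that (1) has SCD. In general there is nothing to divide by.

*Example.* On $\Theta=[0,\pi)$, every nonzero linear combination of $\sin\theta$ and $\cos\theta$ is single crossing. Each one also has a zero, so no change of basis produces a positive denominator.

Moreover, $f_1$ and $f_2$ may vanish together, and types may be incomparable. KLR handle these possibilities by following the rotation of the vector $(f_1(\theta),f_2(\theta))$ through several cases. They then run a parallel argument for strict SCD.

**The Proof.** Here one identity settles sufficiency on any three ordered types. One observation about widening a pair of types passes from triples to the whole type space, and it serves for both necessity and sufficiency. The functional form comes from a dimension count. Strict SCD needs no aggregation lemma of its own. The Appendix contains the entire argument.

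### 1.2. An Intuition

For types $x$ and $y$, let

$$W(x,y)\equiv f_1(y)f_2(x)-f_1(x)f_2(y).$$

Every linear combination $\varphi$ of $f_1$ and $f_2$ satisfies

$$W(x,z)\,\varphi(y)=W(y,z)\,\varphi(x)+W(x,y)\,\varphi(z). \tag{2}$$

To check this, expand both sides for $\varphi=f_1$ and for $\varphi=f_2$. When $f_1(\theta)=\theta$ and $f_2(\theta)=1$, it is the formula for linear interpolation.

Take $x<y<z$. Up to swapping $f_1$ and $f_2$, ratio ordering says that the three coefficients in (2) are nonnegative, and that the left one vanishes exactly when both right ones do. If the left coefficient is positive, then $\varphi(y)$ is a positive multiple of a weighted average of $\varphi(x)$ and $\varphi(z)$. If it is zero, then $f_1$ and $f_2$ are proportional on the three types, and $\varphi$ inherits single crossing from one of them. Either way, the sign of $\varphi(y)$ lies between the other two signs.

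### 1.3. Related Literature

The theorem is KLR's Theorem 2, and theirs is the only earlier proof of it that I know at this generality. (Numbering follows the arXiv version.) Lemma 1 below is their Lemma 1, and Lemma 2 is part of their Proposition 2. Both are proved here from scratch.

Several ingredients also come from KLR:

- testing single crossing on triples (their Claim 5);
- the three linear combinations used to show that ratio ordering is necessary;
- the idea that indifference at two types forces indifference between them, which underlies the dimension bound;
- the auxiliary function in the degenerate case of strict SCD, up to notation.

They also write an intermediate type as a nonnegative combination of extreme types when deriving their Proposition 1 from the theorem. Section 4.1 lists what changes here.

Identity (2) is Cramer's rule. Using determinants to control sign changes is classical in the theory of Chebyshev systems and total positivity (Karlin and Studden, 1966; Karlin, 1968). The passage from shared indifference to linear dependence goes back to Harsanyi (1955). Abbas and Bell (2011) obtain a related functional form for expected utility under additional restrictions.

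Other work treats neighboring questions. Quah and Strulovici (2012) characterize when *nonnegative* combinations preserve single crossing from below, and Curello, Sinander, and Whitmeyer (2025) connect that result to comparative risk aversion. Kartik and Kleiner (2024) study a directional form of SCD for Euclidean types. No result from these papers is used below.

## 2. Single-Crossing Differences

Let $A$ be a nonempty set of actions. Let $(\Theta,\le)$ be a nonempty partially ordered set of types in which every pair, and hence every finite set, has a lower and an upper bound. "Increasing," "decreasing," and "between" are meant weakly.

**Definition 1.** A function $\varphi:\Theta\to\mathbb R$ is *single crossing* if $\operatorname{sign}\varphi:\Theta\to\{-1,0,1\}$ is increasing or decreasing. It is *strictly single crossing* if, in addition, it never vanishes at both members of a pair $x<y$.

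Both properties survive multiplication by a nonzero constant. If $\varphi$ is single crossing and $x\le y\le z$, then the sign of $\varphi(y)$ lies between those of $\varphi(x)$ and $\varphi(z)$.

**Definition 2.** A function $u:A\times\Theta\to\mathbb R$ has *(strict) SCD* if $D_{a,a'}\equiv u(a,\cdot)-u(a',\cdot)$ is (strictly) single crossing whenever $a\ne a'$. The set $A$ is *minimal* if $D_{a,a'}$ is the zero function only when $a=a'$.

## 3. Single-Crossing Differences in Convex Environments

The environment is *convex* if

$$U\equiv\{u(a,\cdot):a\in A\}\ \text{ is a convex subset of }\mathbb R^\Theta. \tag{$\star$}$$

Following KLR, assume there is a strictly increasing function $r:\Theta\to\mathbb R$. It is needed only for strict SCD.

### 3.1. The Characterization

**Definition 3.** Given $f_1,f_2:\Theta\to\mathbb R$, let $W$ be as in Section 1.2. Then $f_1$ *ratio dominates* $f_2$ if

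$$W(x,y)\ge0\quad\text{for all }x<y, \tag{3}$$

$$W(x,z)=0\iff W(x,y)=W(y,z)=0\quad\text{for all }x<y<z. \tag{4}$$

Dominance is *strict* if (3) always holds strictly, in which case (4) is automatic. The functions are *(strictly) ratio ordered* if one (strictly) ratio dominates the other.

Swapping $f_1$ and $f_2$ replaces $W$ by $-W$, which leaves (4) unchanged.

**Theorem 1 (Kartik, Lee, and Rappoport).** *Let the environment be convex.*

1. *The function $u$ has SCD if and only if it can be written in the form (1) with $f_1$ and $f_2$ single crossing and ratio ordered.*
2. *If $A$ is minimal, then $u$ has strict SCD if and only if it can be so written with $f_1$ and $f_2$ strictly ratio ordered.*

As in KLR's proof, part 2 concerns the existence of a representation. It cannot hold for every representation: $u(a,\theta)=a$ on $A=[0,1]$ has strict SCD but can be written with $f_1=f_2=1$. When the utility differences span two dimensions, however, the proof shows that strict SCD makes every representation strictly ratio ordered.

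### 3.2. Aggregating Single-Crossing Functions

The theorem rests on two facts about linear combinations.

**Lemma 1.** *All linear combinations of $f_1,f_2:\Theta\to\mathbb R$ are single crossing if and only if $f_1$ and $f_2$ are single crossing and ratio ordered.*

**Lemma 2.** *A vector space of single-crossing functions on $\Theta$ has dimension at most two.*

Convexity links these facts to utility: under $(\star)$, the positive multiples of utility differences form a vector space. Given SCD, Lemma 2 supplies two functions that span this space, and Lemma 1 shows that they are ratio ordered.

## 4. Discussion

### 4.1. Comparison with the Original Proof

| Step | KLR | This note |
|---|---|---|
| Ratio ordering suffices | Rotation angles and half-planes, with further cases for a zero vector at an end or in the middle | Identity (2), and proportionality when its coefficients vanish |
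| One direction across all types | Separate arguments for $\operatorname{sign}\varphi$ and for $W$, each redone in the strict case | Claim 1 |
| Two functions suffice | A rank claim and a comparison of two linear systems | Two equations in three unknowns |
| Use of convexity | Hahn–Jordan decomposition | Symmetry and convexity of $U-U$ |
| Strict SCD | A second aggregation lemma with its own rotation argument, then a rerun of the other proofs | Deduced from part 1 |

### 4.2. Monotonic Differences

Lemma 2 also yields KLR's Theorem 3, for which they develop separate aggregation results. Suppose the environment is convex and every $D_{a,a'}$ is monotonic. Let $V$ be the vector space in Appendix A.3. Adding the constants to $V$ gives a vector space of monotonic, hence single-crossing, functions. By Lemma 2, it is spanned by the constant $1$ and one monotonic function $f_1$. Therefore

$$u(a,\theta)=g_1(a)f_1(\theta)+g_2(a)+h(\theta).$$

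Conversely, this form plainly has monotonic differences.

## 5. Conclusion

Conditions (3) and (4) have a joint meaning. On each ordered triple of types, identity (2) either has all coefficients zero or expresses the middle value as a rescaled average of the outer ones. With that reading, the characterization of SCD in convex environments needs only a dimension count and common bounds on finitely many types.

## Appendix A. Proofs

**A preliminary result.** The following claim is used in both directions of Lemma 1.

**Claim 1.** *Let $K(x,y)$ be a real number for each pair $x<y$. Suppose that for all $x<y<z$,*

$$\text{each of }K(x,y)\text{ and }K(y,z)\text{ is zero or has the sign of }K(x,z). \tag{5}$$

*Then $K\ge0$ on all pairs or $K\le0$ on all pairs.*

**Proof.** By (5), a nonzero value of $K$ keeps its sign when the upper type is raised or the lower type is lowered. So if $K(x,y)\neq0$ and $p\le x<y\le q$, then $K(x,y)$, $K(x,q)$, and $K(p,q)$ have the same sign. Any two pairs have common bounds $p$ and $q$, so they cannot have opposite signs. ∎

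### A.1. Proof of Lemma 1

**($\Longrightarrow$)** The functions $f_1$ and $f_2$ are themselves linear combinations, so they are single crossing. Fix $x<y<z$ and let $d\equiv W(x,z)$. The functions $W(x,\cdot)$, $W(\cdot,z)$, and their sum are also linear combinations of $f_1$ and $f_2$. Their values at $(x,y,z)$ are

$$\big(0,\ W(x,y),\ d\big),\qquad \big(d,\ W(y,z),\ 0\big),\qquad \big(d,\ W(x,y)+W(y,z),\ d\big).$$

In each triple, the middle sign lies between the outer signs. The first two triples show that $W$ satisfies (5), which includes the forward implication in (4). The third triple gives the reverse implication in (4). By Claim 1, (3) holds after swapping $f_1$ and $f_2$ if necessary.

**($\Longleftarrow$)** By symmetry, let $f_1$ ratio dominate $f_2$. Let $\varphi$ be a linear combination, put $s\equiv\operatorname{sign}\varphi$, and fix $x<y<z$.

- If $W(x,z)>0$, then $W(y,z)$ and $W(x,y)$ are nonnegative by (3) and not both zero by (4). By (2), $\varphi(y)$ is a positive multiple of a weighted average of $\varphi(x)$ and $\varphi(z)$.
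- If $W(x,z)=0$, then by (4) every $2\times2$ minor of the matrix of values of $f_1,f_2$ at $x,y,z$ vanishes. One row is thus a multiple of the other. On these three types, $\varphi$ is therefore a multiple of $f_1$ or of $f_2$, each of which is single crossing.

In both cases $s(y)$ lies between $s(x)$ and $s(z)$. Hence $K(x,y)\equiv s(y)-s(x)$ satisfies (5), and Claim 1 shows that $s$ is increasing or decreasing. ∎

*Remark.* Single crossing of $f_1$ and $f_2$ was used only in the second case. Strict ratio ordering excludes that case, so it implies single crossing of $f_1$ and $f_2$ by itself.

### A.2. Proof of Lemma 2

Suppose the space contains linearly independent functions $\varphi_1,\varphi_2,\varphi_3$. Then the vectors $\Phi(\theta)\equiv(\varphi_1(\theta),\varphi_2(\theta),\varphi_3(\theta))$ span $\mathbb R^3$, so some $\Phi(\theta_1),\Phi(\theta_2),\Phi(\theta_3)$ form a basis. Let $p$ and $q$ be lower and upper bounds of these three types, and choose $\alpha\in\mathbb R^3\setminus\{0\}$ orthogonal to $\Phi(p)$ and $\Phi(q)$. The single-crossing function $\alpha\cdot\Phi$ vanishes at $p$ and $q$, hence at each $\theta_i$. So $\alpha$ is orthogonal to a basis, a contradiction. ∎

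### A.3. Proof of Theorem 1, Part 1

**($\Longleftarrow$)** Under (1), every $D_{a,a'}$ is a linear combination of $f_1$ and $f_2$. Apply Lemma 1.

**($\Longrightarrow$)** The set of utility differences, $U-U$, is convex by $(\star)$, contains $0$, and is closed under negation. Hence

$$V\equiv\{tD:\ t>0,\ D\in U-U\}$$

is a vector space. It is closed under addition because $tD+t'D'$ is $t+t'$ times a convex combination of $D$ and $D'$.

By SCD, every element of $V$ is single crossing. By Lemma 2, $V$ is spanned by two of its elements $f_1,f_2$, possibly zero. By Lemma 1, they are ratio ordered. Fix $a_0\in A$ and write $D_{a,a_0}=g_1(a)f_1+g_2(a)f_2$ for each $a$. This is (1) with $h\equiv u(a_0,\cdot)$. ∎

### A.4. Proof of Theorem 1, Part 2

Because $W(x,y)$ is a determinant,

$$W(x,y)\ne0\iff\text{no }\alpha_1f_1+\alpha_2f_2\text{ with }\alpha\neq0\text{ vanishes at both }x\text{ and }y. \tag{6}$$

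**($\Longleftarrow$)** Part 1 gives SCD. If $D_{a,a'}$ vanishes at both members of a pair $x<y$, then it is the zero function by (6), and minimality gives $a=a'$.

**($\Longrightarrow$)** Strict SCD implies SCD, so $\dim V\le2$, and it makes every nonzero element of $V$ strictly single crossing.

If $\dim V=2$, then the functions $f_1,f_2$ in any representation (1) form a basis of $V$. They are single crossing and ratio ordered by Lemma 1, and the ordering is strict by (6).

If $\dim V\le1$, then $V\subseteq\mathbb Rf_1$ for some strictly single-crossing $f_1$; take $f_1=1$ if $V=\{0\}$. Negating $f_1$ if necessary, assume $s\equiv\operatorname{sign}f_1$ is increasing. Form (1) holds with $g_2=0$ and any $f_2$, so it remains to choose $f_2$.

The function $\lambda\equiv s\,e^{sr}$ has the same sign as $f_1$, and it is strictly increasing. Indeed, if $x<y$, then either $s(x)<s(y)$ or $s(x)=s(y)=\pm1$, and both $e^{r}$ and $-e^{-r}$ are strictly increasing. Let $f_2\equiv f_1/\lambda$ where $f_1\ne0$, and $f_2\equiv1$ elsewhere. Then $f_2$ is positive, hence single crossing, and $f_1=\lambda f_2$. Thus, for all $x<y$,

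$$W(x,y)=f_2(x)f_2(y)\big(\lambda(y)-\lambda(x)\big)>0. \qquad ∎$$
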